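\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\tO}{\widetilde{\Omega}}
\newcommand{\tQ}{\widetilde{Q}}
\DeclareMathOperator{\dv}{div}

\title[Lipschitz stability for mean field game equations]
{A short proof of Lipschitz stability for states and sources
in linearized mean field game equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Imanuvilov, Liu and Yamamoto showed that the solution of a linearized
mean field game system depends Lipschitz continuously on data on an
arbitrary subboundary, and that so do the spatial factors of the sources
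if the solution is also known at one intermediate time. We give a short
proof of both theorems. We compare a function having nonzero Neumann
data with the solution of a strongly damped homogeneous Neumann problem.
One energy inequality then reduces the required Carleman estimate to its
most basic case, whose proof is included.
\end{abstract}

\maketitle

\section{Introduction}

Mean field games describe equilibria of large populations of interacting
agents; see Lasry and Lions \cite{LL}. Let $\Om\subset\R^d$ be a bounded
domain with smooth boundary and outward unit normal $\nu$, and put
$Q:=\Om\times(0,T)$. In a model case, the value $u$ and the density $v$
solve
\begin{equation}\label{model}
\left\{\begin{aligned}
&\pa_tu+\alpha\Delta u-\tfrac12\kappa|\nabla u|^2+cv=F,\\
&\pa_tv-\Delta(\alpha v)-\dv(\kappa v\nabla u)=G\quad\text{in }Q .
\end{aligned}\right.
\end{equation}
We are concerned with two inverse problems.

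\noindent{\bf (i) Determination of state:} recover $u,v$ from
measurements on a part of the boundary.

\noindent{\bf (ii) Inverse source problem:} recover the spatial factors
of $F,G$ when $u,v$ are also measured in $\Om$ at one time.

For (i), Klibanov, Li and Liu \cite{KLL} obtained H\"older stability from
Cauchy data on the entire lateral boundary. Related results are due to
Klibanov and Averboukh \cite{KA} and Liu and Yamamoto \cite{LY}.
Imanuvilov, Liu and Yamamoto obtained Lipschitz stability for both
problems in \cite{ILY1} and in its revision \cite{ILY2}; see also Liu, Lo
and Zhang \cite[Chapter 6]{LLZ}. Our aim is a simpler proof of the two
main theorems of \cite{ILY1}.

The theorems concern the linearized system
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\pa_tu+A(t)u=c_0v+F,\\
&\pa_tv-B(t)v=A_0(t)u+G\quad\text{in }Q,
\end{aligned}\right.
\end{equation}
\begin{equation}\label{bc}
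a\nabla u\cdot\nu=\rho,\qquad b\nabla v\cdot\nu=\sigma
\quad\text{on }\pa\Om\times(0,T),
\end{equation}
where
\begin{gather*}
A(t)=\sum_{i,j}a_{ij}\pa_i\pa_j+\sum_ja_j\pa_j+a_0,\qquad
B(t)=\sum_{i,j}b_{ij}\pa_i\pa_j+\sum_jb_j\pa_j+b_0,\\
A_0(t)=\sum_{|\gamma|\le2}b_\gamma\pa_x^\gamma .
\end{gather*}
The matrices $a=(a_{ij})$ and $b=(b_{ij})$ are symmetric, of class
$C^1(\overline Q)$, and bounded below by $\chi I$ with $\chi>0$. All
other coefficients, including $c_0$, belong to $L^\infty(Q)$. We write
$H^{2,1}(Q):=L^2(0,T;H^2(\Om))\cap H^1(0,T;L^2(\Om))$, fix any nonempty
relatively open set $\Gamma\subset\pa\Om$, and put
\[
D(w):=\Big(\int_{\Gamma\times(0,T)}
(|\pa_tw|^2+|\nabla w|^2+|w|^2)\,dSdt\Big)^{1/2}.
\]

The first theorem answers (i).

\begin{theorem}\label{T1}
For each $\ep>0$ there is $C_\ep>0$ such that all $u,v\in H^{2,1}(Q)$
satisfying \eqref{sys} and \eqref{bc} obey
\begin{multline*}
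\|u\|_{H^{2,1}(\Om\times(\ep,T-\ep))}
+\|v\|_{H^{2,1}(\Om\times(\ep,T-\ep))}
\le C_\ep\big(\|F\|_{L^2(Q)}+\|G\|_{L^2(Q)}\\
+D(u)+D(v)+\|(\rho,\sigma)\|_{H^1(0,T;H^{1/2}(\pa\Om))}\big).
\end{multline*}
\end{theorem}

For (ii), fix $t_0\in(0,T)$ and let $F=q_1(x,t)f(x)$ and
$G=q_2(x,t)g(x)$, where
\begin{equation}\label{q}
q_k\in W^{1,\infty}(0,T;L^\infty(\Om)),\qquad
\operatorname*{ess\,inf}_{\Om}|q_k(\cdot,t_0)|>0,\qquad k=1,2.
\end{equation}
Suppose also that
\begin{equation}\label{reg}
\pa_ta_{ij}\in C^1(\overline Q),\qquad
\pa_tc_0,\ \pa_ta_k,\ \pa_tb_k,\ \pa_tb_\gamma\in L^\infty(Q)
\end{equation}
for $1\le i,j\le d$, $0\le k\le d$ and $|\gamma|\le2$.

\begin{theorem}\label{T2}
Under \eqref{q} and \eqref{reg} there is $C>0$ such that, whenever
$u,v,\pa_tu,\pa_tv\in H^{2,1}(Q)$ and \eqref{sys}, \eqref{bc} hold with
$\rho=\sigma=0$,
\[
\|f\|_{L^2(\Om)}+\|g\|_{L^2(\Om)}\le CD_0,
\]
where
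\[
D_0:=\|u(\cdot,t_0)\|_{H^2(\Om)}+\|v(\cdot,t_0)\|_{H^2(\Om)}
+\sum_{k=0}^1\big(D(\pa_t^ku)+D(\pa_t^kv)\big).
\]
\end{theorem}

In \cite[Theorem 2]{ILY1} the terms $D(\cdot)$ are squared. Scaling shows
that this is a misprint, and it is corrected in \cite{ILY2}. The lower
bound in \eqref{q} is written there as $|q_k(\cdot,t_0)|>0$ on
$\overline\Om$ and is used in the uniform sense stated here.

The proof of Theorem \ref{T2} in \cite{ILY1} combines a quoted Carleman
estimate, a version of it with shifted powers, and a weighted estimate
for a Volterra operator. It takes $\pa_tu$ and $\pa_tv$ to have zero
conormal derivatives. This is correct for scalar $a,b$, as in
\eqref{model}, but in general
\begin{equation}\label{dbc}
a\nabla\pa_tu\cdot\nu=-(\pa_ta)\nabla u\cdot\nu,\qquad
b\nabla\pa_tv\cdot\nu=-(\pa_tb)\nabla v\cdot\nu .
\end{equation}
The revision \cite{ILY2} accounts for these terms. It devotes a section
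to proving a Carleman estimate with nonzero boundary data, measured by
their time derivative and a weighted $H^{1/2}$ norm, and it adds the
hypothesis $\pa_tb_{ij}\in C^1(\overline Q)$. (It also extends the
theorems to nonhomogeneous Robin conditions, which we do not discuss.)

Our point is that boundary data need not enter the Carleman computation.
Let $L$ be a parabolic operator and let $\tau$ be the size of the
logarithmic gradient of the weight. Given $w$, we solve
\[
LW=K\tau^2(w-W)
\]
with \emph{zero} Neumann data. For a large constant $K$, the damping
dominates all terms produced by the weight, so the ordinary energy
inequality bounds $\tau^2(w-W)$. Up to the factor $K$ this is $LW$,
which is what the homogeneous Carleman estimate for $W$ requires. This
has three consequences.
\begin{itemize}
\item The Carleman computation is needed only in a case where the
boundary integrals cancel identically.
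\item The same energy inequality handles the Neumann data, the
observation on $\Gamma$, and the value at $t=t_0$. We use no weighted
fractional norm, Volterra estimate or separate lemma for shifting powers.
\item Neumann data in $L^2$ suffice for $\pa_tv$, and its second
derivatives are never estimated. Hence the added hypothesis on
$\pa_tb_{ij}$ is unnecessary.
\end{itemize}

The rest of the argument follows earlier work. Lemma \ref{L1} and its
proof by two weights are due to Fursikov and Imanuvilov \cite{FI} and
Chae, Imanuvilov and Kim \cite{CIK}. Enlarging $\Om$ across $\Gamma$ is
customary in control theory. For the heat equation with interior
observation, an estimate like Lemma \ref{L2} was obtained by
Fern\'andez-Cara, Gonz\'alez-Burgos, Guerrero and Puel \cite{FGGP} through
duality with a control problem. The damped problem, a variant of the
Yosida approximation, replaces that duality. The powers of $\tau$ that
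we attach to $(u,v)$ and to $(\pa_tu,\pa_tv)$ come from \cite{ILY1} and
\cite{ILY2} respectively. Imanuvilov and Yamamoto \cite{IY23} also use
norms of different orders for the two equations, under Dirichlet
conditions. The last step of Section 3 is their version \cite{IY98} of
the method of Bukhgeim and Klibanov \cite{BK}.

Section 2 contains the weighted estimates and proves Theorem \ref{T1},
and Section 3 proves Theorem \ref{T2}. In Section 4 we prove the
classical Lemma \ref{L1}, so that no Carleman estimate is assumed.

\section{Carleman estimates by damping and the proof of Theorem 1}

Choose a small smooth function $\zeta\ge0$ on $\pa\Om$, supported in
$\Gamma$ and not identically zero, and set
\[
\tO:=\Om\cup\{x+\ell\nu(x):x\in\pa\Om,\ 0\le\ell<\zeta(x)\},\qquad
\omega:=\tO\setminus\overline\Om,
\]
and $\tQ:=\tO\times(0,T)$. Then $\tO$ is a smooth bounded domain. We
extend functions from $Q$ to $\tQ$ by $w(x+\ell\nu(x),t):=w(x,t)$. The
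extensions of $a$ and $b$ are Lipschitz, symmetric and bounded below by
$\chi I$. If $w\in H^{2,1}(Q)$ and $D(w)<\infty$, then the traces from
the two sides of $\Gamma$ agree, and so
\begin{equation}\label{ext}
w\in H^1(\tQ),\qquad \|w\|_{H^1(\omega\times(0,T))}\le CD(w).
\end{equation}

Besides the trace theorem, we quote three standard facts. In (b) and
(c), $E$ is a smooth bounded domain and $a$ is a Lipschitz symmetric
matrix with $a\ge\chi I$.
\begin{enumerate}
\item[(a)] There is $\eta\in C^2(\overline{\tO})$ with $0\le\eta\le1$,
$\eta=0$ on $\pa\tO$, and $\nabla\eta\ne0$ on
$\overline{\tO}\setminus\omega$ (\cite[Lemma 1.1]{FI}).
\item[(b)] If $p\in H^1(E)$, $\dv(a\nabla p)\in L^2(E)$ and
$a\nabla p\cdot\nu=Z\cdot\nu$ on $\pa E$ with $Z\in H^1(E)^d$, then
\[
\|p\|_{H^2}\le C(\|\dv(a\nabla p)\|_{L^2}+\|Z\|_{H^1}+\|p\|_{H^1}),
\]
where $C$ depends only on $E$, $\chi$ and $\|a\|_{W^{1,\infty}}$
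(\cite[Chapter 2]{Gr}).
\item[(c)] On a compact time interval, the equation
$\pa_tW-\dv(a\nabla W)+cW=F$, with $c\in L^\infty$, $F\in L^2$, zero
conormal derivative and zero initial value, has a unique weak solution,
and $\pa_tW\in L^2$ (\cite[Section 4]{ADLO}). By (b), $W\in H^{2,1}$.
\end{enumerate}

For $\la\ge1$, $m\in\R$ and large $s$ we define
\[
\tau(t):=\frac{s}{t^2(T-t)^2}\ge1,\qquad
\psi(x):=e^{2\la}-e^{\la\eta(x)}\ge1,\qquad
\mu_m:=\tau^{m/2}e^{-\tau\psi},
\]
\[
\|w\|_{m,E}:=\|\mu_mw\|_{L^2(E\times(0,T))},\qquad
[w]_{m,E}:=\|\nabla w\|_{m,E}+\|w\|_{m+2,E}.
\]
We omit $E$ when $E=\Om$. Constants $C$ may depend on $\la$ and $m$, but
not on $s$ or on the functions being estimated. We have
$\tau\mu_m=\mu_{m+2}$ and $|\tau'|\le Cs^{-1/2}\tau^{3/2}$, and therefore
\begin{equation}\label{mu}
\begin{gathered}
\mu_m\le C,\qquad \mu_m\le Cs^{-1/2}\mu_{m+1},\\
|\nabla\mu_m|\le C\tau\mu_m,\qquad
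|\pa_t\mu_m|+|\nabla^2\mu_m|\le C\tau^2\mu_m .
\end{gathered}
\end{equation}
The inequality $\int_{\pa\Om}p^2\le C\int_\Om(|p||\nabla p|+p^2)$,
applied at each time to $p=\mu_{m+1}w$, gives
\begin{equation}\label{tr}
\|w\|_{m+1,\pa\Om}\le C[w]_m .
\end{equation}

In proving an inequality between weighted norms, we may assume that the
functions vanish near $t=0$ and $t=T$. Indeed, multiply them by
$\theta_n(t):=\theta(\tau(t)/n)$, where $\theta\in C_c^\infty(\R)$ equals
$1$ on $[0,1]$. Since $|\theta_n'|\le C\tau^{1/2}$, we have
$\|\theta_n'w\|_{m,E}\to0$ as $n\to\infty$ whenever
$\|w\|_{m+1,E}<\infty$.

Write $L:=\pa_t-\dv(a\nabla\,\cdot\,)$. We start from the following
estimate, which is proved in Section 4.

\begin{lemma}[Fursikov and Imanuvilov]\label{L1}
Let $a\ge\chi I$ be a Lipschitz symmetric matrix on $\tQ$, and let $\la$
be sufficiently large. For each $m\in\R$ and all large $s$,
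\[
[W]_{m+1,\tO}\le C\big(\|LW\|_{m,\tO}+[W]_{m+1,\omega}\big)
\]
for every $W$ that is of class $H^{2,1}$ away from $t=0,T$ and satisfies
$\|W\|_{m+1,\tO}<\infty$ and $a\nabla W\cdot\nu=0$ on
$\pa\tO\times(0,T)$.
\end{lemma}

We fix one $\la$ that serves for both $a(x,T-t)$ and $b(x,t)$. In the
next two lemmas, $P$ is $\pa_t+A(t)$ or $\pa_t-B(t)$, the function
$w\in H^{2,1}(Q)$ satisfies $D(w)<\infty$, and $h$ is the corresponding
conormal derivative of $w$. We set
\begin{align*}
J_m(w)&:=\sup_{0<t<T}\|(\mu_{m+1}w)(\cdot,t)\|_{L^2(\Om)}+[w]_{m+1},\\
I_m(w)&:=J_m(w)+\|\pa_tw\|_{m-1}+\|\nabla^2w\|_{m-1}.
\end{align*}
These quantities are finite because the weights are bounded.

\begin{lemma}\label{L2}
For each $m\in\R$ and all large $s$,
\[
J_m(w)\le C\big(\|Pw\|_m+\|h\|_{m+1,\pa\Om}+D(w)\big).
\]
\end{lemma}

\begin{proof}
The weights are invariant under $t\mapsto T-t$, and the lower order
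terms contribute at most $C[w]_m\le Cs^{-1/2}J_m(w)$. So we may take
$P=L$. By \eqref{ext}, it suffices to prove $J_m(w)\le CR$, where
\[
R:=\|Lw\|_m+\|h\|_{m+1,\pa\Om}+\|\pa_tw\|_{m,\omega}+[w]_{m+2,\omega}.
\]
We may assume that $w=0$ near $t=0$.

For $\phi\in H^1(\tO)$ put
$\Lambda(w,\phi):=\int_{\tO}(\phi\,\pa_tw+a\nabla w\cdot\nabla\phi)\,dx$.
Green's formula in $\Om$ gives
\[
\Lambda(w,\phi)=\int_\Om\phi\,Lw\,dx+\int_{\pa\Om}\phi h\,dS
+\int_\omega(\phi\,\pa_tw+a\nabla w\cdot\nabla\phi)\,dx .
\]
Let $k\in\{m+1,m+2\}$, $t_1<T$ and $r\in H^1(\tO\times(0,t_1))$. By the
Cauchy--Schwarz inequality, \eqref{mu} and \eqref{tr},
\begin{equation}\label{up}
\int_0^{t_1}|\Lambda(w,\mu_k^2r)|\,dt\le CR\,[r]^{t_1}_{k,\tO},
\end{equation}
where the superscript restricts the time integration to $(0,t_1)$. By
\eqref{mu} and Young's inequality, we also have the energy inequality
\begin{equation}\label{low}
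\Lambda(r,\mu_k^2r)\ge\frac12\frac{d}{dt}\int_{\tO}\mu_k^2r^2dx
+\int_{\tO}\mu_k^2\Big(\frac\chi2|\nabla r|^2-C_0\tau^2r^2\Big)dx,
\end{equation}
with $C_0$ independent of $s$.

Set $K:=C_0+1$. By (c), there is a function $W$, vanishing near $t=0$
and of class $H^{2,1}$ away from $t=T$, such that
\[
LW=K\tau^2(w-W)\ \text{ in }\tQ,\qquad
a\nabla W\cdot\nu=0\ \text{ on }\pa\tO\times(0,T).
\]
The difference $r:=w-W$ satisfies
\[
\Lambda(r,\phi)+K\tau^2\int_{\tO}r\phi\,dx=\Lambda(w,\phi).
\]
Take $\phi=\mu_{m+2}^2r$ and integrate over $(0,t_1)$. Then \eqref{up}
and \eqref{low} yield
$\big([r]^{t_1}_{m+2,\tO}\big)^2\le CR\,[r]^{t_1}_{m+2,\tO}$. Dividing
and letting $t_1\to T$, we get
\[
[r]_{m+2,\tO}\le CR .
\]
In particular $\|W\|_{m+1,\tO}<\infty$ and
\[
\|LW\|_{m,\tO}=K\|r\|_{m+4,\tO}\le CR,\qquad [W]_{m+1,\omega}\le CR .
\]
Lemma \ref{L1} now gives
$[w]_{m+1,\tO}\le[W]_{m+1,\tO}+[r]_{m+1,\tO}\le CR$. Finally, \eqref{up}
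and \eqref{low} with $k=m+1$ and with $w$ in place of $r$ show that
\[
\int_{\tO}(\mu_{m+1}w)^2(x,t_1)\,dx
\le C\|w\|_{m+3,\tO}^2+CR\,[w]_{m+1,\tO}\le CR^2 .\qedhere
\]
\end{proof}

When $h$ is more regular, the usual proof of parabolic regularity
supplies the remaining derivatives.

\begin{lemma}\label{L3}
If $h=H\cdot\nu$ with $H\in H^1(Q)^d$, then for each $m\in\R$ and all
large $s$,
\[
I_m(w)\le C\big(\|Pw\|_m+[H]_m+\|\pa_tH\|_m+D(w)\big).
\]
\end{lemma}

\begin{proof}
Again we may take $P=L$. Lemma \ref{L2} and \eqref{tr} bound $J_m(w)$.
It remains to bound $\|\pa_tw\|_{m-1}+\|\nabla^2w\|_{m-1}$ by a multiple
of
\[
R_1:=\|Lw\|_m+[w]_{m+1}+[H]_m+\|\pa_tH\|_m,
\]
and we may assume that $w$ and $H$ vanish near $t=0,T$.

Put $\mu:=\mu_{m-1}$ and $Y:=a\nabla w-H$. Then $Y\cdot\nu=0$ on $\pa\Om$
and $\pa_tw-\dv Y=Lw+\dv H$. Multiplying by $\mu^2\pa_tw$, integrating by
parts and using \eqref{mu}, we obtain
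\begin{align*}
\|\pa_tw\|_{m-1}^2
&=\int_Q\big(\mu^2(Lw+\dv H)-Y\cdot\nabla(\mu^2)\big)\pa_tw\,dxdt\\
&\quad+\int_Q\big(\tfrac12\pa_t(\mu^2a)\nabla w-\pa_t(\mu^2H)\big)
\cdot\nabla w\,dxdt\\
&\le CR_1\big(\|\pa_tw\|_{m-1}+R_1\big).
\end{align*}
To justify the identity, replace $\pa_tw$ in the multiplier by
$\delta_\ep w:=(w(t+\ep)-w(t-\ep))/(2\ep)$ and let $\ep\to0$, noting
that for a symmetric Lipschitz matrix $c$,
\begin{equation}\label{dq}
\int c\,\xi\cdot\delta_\ep\xi\,dt
=-\frac12\int\frac{c(t+\ep)-c(t)}{\ep}\,\xi(t)\cdot\xi(t+\ep)\,dt .
\end{equation}
Here $c=\mu^2a$ and $\xi=\nabla w$. Thus $\|\pa_tw\|_{m-1}\le CR_1$.

Next apply (b) at each time to $p=\mu w$ and $Z=\mu H+w\,a\nabla\mu$. By
\eqref{mu}, each of
\[
p,\quad\nabla p,\quad Z,\quad\nabla Z,\quad
\dv(a\nabla p)-\mu\,\pa_tw,\quad\nabla^2p-\mu\nabla^2w
\]
has $L^2(Q)$ norm at most $CR_1$. Hence $\|\nabla^2w\|_{m-1}\le CR_1$.
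\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
A bounded right inverse of the trace map $H^1(\Om)\to H^{1/2}(\pa\Om)$
extends $\rho\nu$ and $\sigma\nu$ to vector fields in $H^1(Q)^d$. Put
\[
D_1:=D(u)+D(v)+\|(\rho,\sigma)\|_{H^1(0,T;H^{1/2}(\pa\Om))}.
\]
Since $\|A_0u\|_0\le CI_1(u)$, Lemma \ref{L3} gives
\[
I_1(u)\le C(\|v\|_1+\|F\|_1+D_1),\qquad
I_0(v)\le C(I_1(u)+\|G\|_0+D_1).
\]
As $\|v\|_1\le Cs^{-1}I_0(v)$, for all large $s$ we have
\begin{equation}\label{main}
I_1(u)+I_0(v)\le C(\|F\|_1+\|G\|_0+D_1).
\end{equation}
Fix such an $s$. Each weight is bounded on $Q$ and has a positive lower
bound on $\Om\times(\ep,T-\ep)$, so the theorem follows.
\end{proof}

\section{Proof of Theorem 2}

After restricting to a time interval centered at $t_0$ and translating,
we may assume that $t_0=T/2$. Put $S:=\|f\|_1+\|g\|_0+D_0$. By
\eqref{main},
\begin{equation}\label{uv}
I_1(u)+I_0(v)\le CS .
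\end{equation}

\medskip
\noindent{\it First Step: the time derivatives.}
The functions $y:=\pa_tu$ and $z:=\pa_tv$ satisfy \eqref{dbc} and
\begin{align*}
\pa_ty+Ay&=c_0z+(\pa_tc_0)v-(\pa_tA)u+(\pa_tq_1)f,\\
\pa_tz-Bz&=A_0y+(\pa_tA_0)u+(\pa_tB)v+(\pa_tq_2)g .
\end{align*}
The operators $\pa_tA$, $\pa_tB$ and $\pa_tA_0$ have order at most two
and bounded coefficients. Therefore \eqref{uv} gives
\[
\|\pa_ty+Ay\|_0\le C(\|z\|_0+S),\qquad
\|\pa_tz-Bz\|_{-1}\le C(I_0(y)+S).
\]

We apply Lemma \ref{L3} to $y$ with $m=0$ and $H=-(\pa_ta)\nabla u$.
Since $\pa_ta\in C^1(\overline Q)$, we have
$[H]_0+\|\pa_tH\|_0\le C(I_1(u)+\|\nabla y\|_0)$, and so
\[
I_0(y)\le C(\|z\|_0+\|\nabla y\|_0+S).
\]
We apply Lemma \ref{L2} to $z$ with $m=-1$ and
$h=-(\pa_tb)\nabla v\cdot\nu$. Since $\pa_tb$ is bounded, \eqref{tr}
gives $\|h\|_{0,\pa\Om}\le C[\nabla v]_{-1}\le CI_0(v)$, and so
\[
J_{-1}(z)\le C(I_0(y)+S).
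\]
As $\|z\|_0+\|\nabla y\|_0\le Cs^{-1/2}(I_0(y)+J_{-1}(z))$, for all
large $s$ we obtain
\begin{equation}\label{yz}
I_0(y)+J_{-1}(z)\le CS .
\end{equation}

\medskip
\noindent{\it Second Step: the equations at $t=t_0$.}
Every term of \eqref{sys} belongs to $H^1(0,T;L^2(\Om))$. Hence at
$t=t_0$ we have
\[
q_1f=y+Au-c_0v,\qquad q_2g=z-Bv-A_0u .
\]
The left side of \eqref{yz} controls $\mu_1y$ and $\mu_0z$ in $L^2(\Om)$
at this time. Thus \eqref{q} implies
\begin{equation}\label{N}
\begin{split}
N&:=\|\mu_1(\cdot,t_0)f\|_{L^2(\Om)}+\|\mu_0(\cdot,t_0)g\|_{L^2(\Om)}\\
&\le C(\|f\|_1+\|g\|_0+D_0).
\end{split}
\end{equation}
For $m=0,1$ the function $\xi\mapsto\xi^me^{-(2\psi-1)\xi}$ decreases on
$[1,\infty)$, and $\tau$ has its strict minimum at $t_0$. Therefore
$\mu_m(x,t)^2\le\mu_m(x,t_0)^2e^{\tau(t_0)-\tau(t)}$, and
\[
\|f\|_1+\|g\|_0\le N\Big(\int_0^Te^{\tau(t_0)-\tau(t)}dt\Big)^{1/2}.
\]
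The integral tends to $0$ as $s\to\infty$, by dominated convergence. For
one sufficiently large $s$, \eqref{N} thus gives $N\le CD_0$. Since
$\mu_0(\cdot,t_0)$ and $\mu_1(\cdot,t_0)$ have positive lower bounds,
Theorem \ref{T2} is proved. \hfill$\blacksquare$

\section{Proof of Lemma 1}

In this section $C$ and $O(\cdot)$ are independent of both $s$ and $\la$,
while $C_\la$ may depend on $\la$ and $m$. We write $\int$ and $\oint$
for integrals over $\tQ$ and $\pa\tO\times(0,T)$, and
$|\xi|_a^2:=a\xi\cdot\xi$. We may assume that $W$ vanishes near $t=0,T$.

For each choice of sign, put
\begin{gather*}
\varphi:=\tau e^{\pm\la\eta},\qquad
\Phi:=\varphi-e^{2\la}\tau+\tfrac m2\log\tau,\qquad
p:=e^\Phi W,\qquad n:=|\nabla\eta|_a^2,\\
X:=a\nabla\Phi=\pm\la\varphi\,a\nabla\eta,\qquad
V:=|\nabla\Phi|_a^2=\la^2\varphi^2n,\qquad M:=2\la^2\varphi n,\\
L_1p:=-\dv(a\nabla p)-Vp,\qquad L_2p:=\pa_tp+2X\cdot\nabla p+Mp,
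\end{gather*}
and $\mathcal E:=\tau|\nabla p|^2+\tau^3p^2$. Then
$L_1p+L_2p=e^\Phi LW+(\pa_t\Phi+M-\dv X)p$. The last coefficient is
bounded by $C_\la s^{-1/2}\tau^{3/2}$, and $e^\Phi\le\mu_m$, with
equality for the plus sign. Hence
\begin{equation}\label{prod}
\int L_1p\,L_2p\le\|LW\|_{m,\tO}^2+C_\la s^{-1}\int\mathcal E .
\end{equation}
On the boundary $a\nabla p\cdot\nu=\beta p$, where $\beta:=X\cdot\nu$.
Integration by parts, justified in the first line by \eqref{dq}, gives
\begin{align*}
-\int\dv(a\nabla p)\,\pa_tp
&=-\tfrac12\int(\pa_ta)\nabla p\cdot\nabla p
+\tfrac12\oint(\pa_t\beta)p^2,\\
-2\int\dv(a\nabla p)\,X\cdot\nabla p
&=\int\Big(2\sum_{i,k}(a\nabla p)_i(\pa_iX_k)\pa_kp
-(\dv X)|\nabla p|_a^2\Big)\\
&\quad-\int\sum_kX_k(\pa_ka)\nabla p\cdot\nabla p\\
&\quad+\oint\beta\big(|\nabla p|_a^2-2pX\cdot\nabla p\big),\\
-\int\dv(a\nabla p)\,Mp
&=\int\big(M|\nabla p|_a^2+p\,a\nabla p\cdot\nabla M\big)
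-\oint\beta Mp^2,\\
-\int Vp\,L_2p
&=\int\big(\tfrac12\pa_tV+\dv(VX)-MV\big)p^2-\oint\beta Vp^2 .
\end{align*}
The left sides add up to $\int L_1p\,L_2p$. Since
$|\nabla p|_a^2-2pX\cdot\nabla p+Vp^2=e^{2\Phi}|\nabla W|_a^2$, the
boundary integrals add up to
\[
\Theta_\pm=\oint\Big(\tfrac12(\pa_t\beta)p^2
+\beta\big(e^{2\Phi}|\nabla W|_a^2-(2V+M)p^2\big)\Big).
\]
On $\pa\tO$ we have $\eta=0$. There $\Phi,p,V,M$ are the same for both
signs, while $\beta$ changes sign. Therefore $\Theta_++\Theta_-=0$.

For the interior terms we use
\begin{gather*}
\pa_iX_k=\la^2\varphi(\pa_i\eta)(a\nabla\eta)_k+O(\la\varphi),\qquad
M-\dv X=\la^2\varphi n+O(\la\varphi),\\
\dv(VX)-MV=\la^4\varphi^3n^2+O(\la^3\varphi^3),\\
|\nabla M|\le C_\la\tau,\qquad|\pa_tV|\le C_\la\tau^{5/2}.
\end{gather*}
The leading part of $\pa_iX_k$ contributes
$2\la^2\varphi(a\nabla\eta\cdot\nabla p)^2\ge0$. So the sum of the
interior integrands is at least
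\[
(\chi n\la^2-C\la)\varphi|\nabla p|^2
+(n^2\la^4-C\la^3)\varphi^3p^2-C_\la s^{-1/2}\mathcal E .
\]
By (a), $n$ has a positive lower bound outside $\omega$. Fix $\la$ so
large that both parentheses are at least $1$ there. Since
$e^{-\la}\tau\le\varphi\le e^\la\tau$, inequality \eqref{prod} yields,
for some $c_\la>0$ and all large $s$,
\[
c_\la\int\mathcal E+\Theta_\pm
\le\|LW\|_{m,\tO}^2+C_\la\int_{\omega\times(0,T)}\mathcal E\,dxdt .
\]
Adding the two inequalities removes $\Theta_\pm$. Finally, $\mathcal E$
is comparable to $e^{2\Phi}(\tau|\nabla W|^2+\tau^3W^2)$ uniformly in
$s$. Keeping only the plus sign on the left and using $e^\Phi\le\mu_m$ on
the right, we obtain the lemma. \hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{ADLO}
W. Arendt, D. Dier, H. Laasri and E.M. Ouhabaz, Maximal regularity for
evolution equations governed by non-autonomous forms, Adv. Differential
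Equations {\bf 19} (2014); arXiv:1303.1166.

\bibitem{BK}
A.L. Bukhgeim and M.V. Klibanov, Global uniqueness of a class of
multidimensional inverse problems, Sov. Math. Dokl. {\bf 24} (1981)
244--247.

\bibitem{CIK}
D. Chae, O.Y. Imanuvilov and S.M. Kim, Exact controllability for
semilinear parabolic equations with Neumann boundary conditions,
J. Dynam. Control Systems {\bf 2} (1996) 449--483.

\bibitem{FGGP}
E. Fern\'andez-Cara, M. Gonz\'alez-Burgos, S. Guerrero and J.-P. Puel,
Null controllability of the heat equation with boundary Fourier
conditions: the linear case, ESAIM Control Optim. Calc. Var. {\bf 12}
(2006) 442--465.

\bibitem{FI}
A.V. Fursikov and O.Y. Imanuvilov, {\it Controllability of Evolution
Equations}, Lecture Notes Series 34, Seoul National University, 1996.

\bibitem{Gr}
P. Grisvard, {\it Elliptic Problems in Nonsmooth Domains}, Pitman,
Boston, 1985.

\bibitem{ILY1}
O. Imanuvilov, H. Liu and M. Yamamoto, Lipschitz stability for
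determination of states and inverse source problem for the mean field
game equations, arXiv:2304.06673.

\bibitem{ILY2}
O. Imanuvilov, H. Liu and M. Yamamoto, revised article with the same
title, arXiv:2307.04641; Inverse Probl. Imaging {\bf 18} (2024).

\bibitem{IY98}
O.Y. Imanuvilov and M. Yamamoto, Lipschitz stability in inverse
parabolic problems by the Carleman estimate, Inverse Problems {\bf 14}
(1998) 1229--1245.

\bibitem{IY23}
O. Imanuvilov and M. Yamamoto, Global Lipschitz stability for an inverse
coefficient problem for a mean field game system, arXiv:2307.04025.

\bibitem{KA}
M.V. Klibanov and Y. Averboukh, Lipschitz stability estimate and
uniqueness in the retrospective analysis for the mean field games system
via two Carleman estimates, SIAM J. Math. Anal. {\bf 56} (2024) 616--636.

\bibitem{KLL}
M.V. Klibanov, J. Li and H. Liu, On the mean field games system with the
lateral Cauchy data via Carleman estimates, arXiv:2303.07556.

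\bibitem{LL}
J.-M. Lasry and P.-L. Lions, Mean field games, Jpn. J. Math. {\bf 2}
(2007) 229--260.

\bibitem{LLZ}
H. Liu, C.W.K. Lo and S. Zhang, {\it Inverse Problems for Mean Field
Games}, arXiv:2503.14914.

\bibitem{LY}
H. Liu and M. Yamamoto, Stability in determination of states for the
mean field game equations, Commun. Anal. Comput. {\bf 1} (2023)
157--167.

\end{thebibliography}
\end{document}
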